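\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}

\title[The Fabry--P\'erot law for nanorods]{The Fabry--P\'erot law for plasmon resonances of nanorods}
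\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In nano-optics, a plasmon resonance of a metallic nanorod is pictured as a guided surface wave bouncing between the two ends. We prove this Fabry--P\'erot law in the quasi-static regime, for 2D and 3D rods with Lipschitz cross-section and caps. Away from the essential spectrum and a countable set, the Neumann--Poincar\'e eigenvalues of a long rod are determined asymptotically, with multiplicities, by two unitary reflection matrices. For the longitudinal resonances we obtain $k_nL+\theta_a(k_n)+\theta_b(k_n)=n\pi+\Ocal(n^{-2})$, uniformly from $n=1$ up to $n$ proportional to the length $L$. At long wavelengths the end phase is universal: it tends to $\pi/8$ in 2D and is asymptotic to $\pi/(8\ln(1/k))$ in 3D. In 3D we also find the leading asymptotics of the resonant intensity on the caps.
\end{abstract}
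\maketitle

\section{Introduction}
\subsection{Mathematical setup and summary of the main results}

We start with the geometry, the operator and the theorems. The physical background follows in Section \ref{sec:back}.

Let $d\in\{2,3\}$ and write points of $\RR^d$ as $(x,y)\in\RR\times\RR^{d-1}$. Vectors are split accordingly as $v=(v_\parallel,v_\perp)$, and $\Be=(1,0)$. The cross-section $\Sigma$ is $(-1,1)$ if $d=2$, and any bounded Lipschitz domain in $\RR^2$ if $d=3$. Domains are connected. We fix two \emph{half-rods}, that is, Lipschitz domains $D^a,D^b$ with
\[
(0,\infty)\times\Sigma\subset D^{a},D^b\subset(-x_0,\infty)\times\Sigma
\]
for some $x_0>0$. The nanorod of length $L\ge1$ is
\[
D_L:=\{(x,y)\in D^a:\ (L-x,y)\in D^b\}.
\]
Up to a dilation, the rod of Deng, Liu and Zheng \cite{DLZ22} is the case $d=2$ with semicircular caps. Rectangles, finite cylinders and spherocylinders are also included.

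A permittivity $\varepsilon<0$ is a \emph{plasmon resonance} of a bounded Lipschitz domain $D$ if
\begin{equation}\label{eq:pde}
\nabla\cdot\big((1+(\varepsilon-1)\one_D)\nabla U\big)=0\quad\text{in }\RR^d,\qquad \nabla U\in L^2(\RR^d)^d,
\end{equation}
has a nonconstant solution. Let $\Gamma=\nabla\Delta^{-1}\operatorname{div}$ be the orthogonal projection onto gradients, and set $A_D:=\one_D\Gamma\one_D$ on $L^2(D)^d$. Then \eqref{eq:pde} is equivalent to
\[
A_DJ=sJ,\qquad s=\frac1{1-\varepsilon}\in(0,1),\qquad\nabla U=\Gamma J.
\]
It is also equivalent to $\mathcal K_D^*[\varphi]=(\frac12-s)\varphi$, where $\mathcal K_D^*$ is the Neumann--Poincar\'e operator on $H^{-1/2}(\p D)$, $\varphi=J\cdot\nu$, and $\nu$ is the outer normal \cite{FP,KPS}. The energy of $\varphi$ is $\|\varphi\|_*^2:=\int_{\RR^d}|\nabla U|^2=s\int_D|J|^2$.

Let $E$ be the essential spectrum of $A_{D_1}$. By Lemma \ref{lem:local}, every $A_{D_L}$ has discrete spectrum outside $E$. For $C^{1,\alpha}$ rods, $E=\{0,\frac12,1\}$. The point $0$ is isolated in the spectrum. We list the positive eigenvalues of $A_{D_L}$ below $s_{\rm ess}:=\min(E\setminus\{0\})$ as $s_1\le s_2\le\cdots$. Thus $\lambda_n=\frac12-s_n$ is the $n$-th largest nontrivial Neumann--Poincar\'e eigenvalue.

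On the infinite rod $\Ccal=\RR\times\Sigma$, the operator $A:=A_\Ccal$ is a Fourier multiplier in $x$. Its symbol $a(\xi)$ is a self-adjoint operator on $\hh:=L^2(\Sigma,dy/|\Sigma|)^d$, analytic in $\xi\ne0$. The kernel of $A$ is $\Ocal(|x-x'|^{-d})$, so $A$ also acts on fields with uniformly bounded local $L^2$ norms.

\begin{defn}
A number $s\in(0,1)\setminus E$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $s$ is not in the spectrum of $a(0)$;
\item[(R2)] for every $\xi\neq0$, the form $\la a'(\xi)\,\cdot,\cdot\ra$ is nondegenerate on $\ker(a(\xi)-s)$;
\item[(R3)] $s$ is not an eigenvalue of $A_{D^a}$ or $A_{D^b}$.
\end{enumerate}
\end{defn}

The first two conditions exclude thresholds, and the third excludes modes trapped at an end. Under (R1) and (R2) the kernels $\ker(a(\xi)-s)$ have finite total dimension. The map $v\mapsto v^\sharp:=(v_\parallel,-v_\perp)$ intertwines $a(\xi)$ and $a(-\xi)$. Choosing orthonormal bases that diagonalize the forms in (R2), we obtain \emph{guided modes} $e^{\ii\xi_jx}v_j$, $j=\pm1,\dots,\pm m$, with
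\[
\xi_{-j}=-\xi_j,\qquad v_{-j}=v_j^\sharp,\qquad \beta_j:=\la a'(\xi_j)v_j,v_j\ra=-\beta_{-j}>0\quad(j>0).
\]
For $c=(c_+,c_-)\in\CC^m\times\CC^m$, where $c_\pm=(c_{\pm j})_{j>0}$, put
\begin{equation}\label{eq:wave}
\Psi_c:=\sum_j c_j|\beta_j|^{-1/2}e^{\ii\xi_jx}v_j .
\end{equation}
A \emph{half-rod solution} on $D^a$ with amplitude $c$ is a field $J$ that vanishes outside $D^a$ and satisfies $AJ=sJ$ on $D^a$ and $J-\one_{x>0}\Psi_c\in L^2$.

\begin{thm}\label{thm:FP}
The non-regular values form a countable, relatively closed subset of $(0,1)\setminus E$. All small $s>0$ are regular, with $m=1$. For regular $s$, a half-rod solution on $D^a$ is determined by its amplitude, and the amplitudes that occur are exactly those with $c_+=R_a(s)c_-$, where $R_a(s)$ is a unitary matrix. Define $R_b(s)$ likewise, and set
\[
M_L(s,\tau):=R_a(s)\,\Theta\,R_b(s)\,\Theta,\qquad \Theta=\operatorname{diag}\big(e^{\ii(\xi_jL+\tau/\beta_j)}\big)_{j=1}^m .
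\]
Let $S$ be a compact set of regular values. The following hold as $L\to\infty$, uniformly for $s\in S$.
\begin{enumerate}
\item[(i)] If $s$ is an eigenvalue of $A_{D_L}$, then $M_L(s,0)$ has an eigenvalue $1+\Ocal(L^{-2})$.
\item[(ii)] For every $f\in C_c(\RR)$, with eigenvalues and zeros counted with multiplicity,
\[
\sum_{s'\in\sigma(A_{D_L})}f\big(L(s'-s)\big)=\sum_{\tau\in\RR:\ \det(1-M_L(s,\tau))=0}f(\tau)+o(1).
\]
\end{enumerate}
\end{thm}

The resonances of most practical interest have small index $n$. They tend to $s=0$ as $L\to\infty$ and so leave every compact set $S$. The next theorem covers them, together with all intermediate scales, and identifies the index.

Let $(0,s_*)$ be the largest interval of this form on which all values are regular with $m=1$. There the wavenumber $k(s):=\xi_1$ increases from $k(0+)=0$. We regard the reflection coefficients as functions of $k$ and write $R_a=-e^{2\ii\theta_a(k)}$, $R_b=-e^{2\ii\theta_b(k)}$.

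\begin{thm}\label{thm:quant}
The phases $\theta_a,\theta_b$ can be chosen continuous up to $k=0$, with
\[
\theta_a(0)=\theta_b(0)=\theta_0:=\begin{cases}\pi/8,&d=2,\\0,&d=3.\end{cases}
\]
For every $\bar s\in(0,s_*)$ there are $C$ and $L_0$ with the following property. If $L\ge L_0$, then $A_{D_L}$ has $k(\bar s)L/\pi+\Ocal(1)$ eigenvalues in $(0,\bar s]$. All of them are simple, and their wavenumbers $k_n=k(s_n)$ satisfy
\begin{equation}\label{eq:quant}
\big|k_nL+\theta_a(k_n)+\theta_b(k_n)-n\pi\big|\le Cn^{-2}.
\end{equation}
The $n$-th eigenfield satisfies $\|J_n-\Psi_c\|_{L^2(D_L)}\le Cn^{-1/2}\|J_n\|_{L^2(D_L)}$ for some $c$ with $c_+=R_a(s_n)c_-$.
\end{thm}

\begin{rem}
If $d=2$, separation of variables gives $\sigma(a(\xi))=\{0,1,\frac12(1\pm e^{-2|\xi|})\}$. Hence $m=1$, only (R3) can fail, and \eqref{eq:quant} reads
\[
\lambda_n=\frac12\exp\Big(-\frac2L\big(n\pi-\theta_a(k_n)-\theta_b(k_n)+\Ocal(n^{-2})\big)\Big).
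\]
Since the planar spectrum is symmetric, the corresponding resonant permittivities are $-\coth k_n$ and $-\tanh k_n$. The pair is unchanged if, as in \cite{DLZ22}, $\varepsilon$ is replaced by $1/\varepsilon$ in \eqref{eq:pde}. Remark \ref{rem:beyond} extends the rule to every compact interval of regular values below $s_{\rm ess}$. For a circular rod of radius one in 3D, $k$ is given by $s=kI_1(k)K_0(k)$.
\end{rem}

In 3D the end phase vanishes only logarithmically. Its leading term does not depend on the cross-section or the caps, and neither does the leading intensity at the ends.

\begin{thm}\label{thm:3d}
Let $d=3$. As $L/n\to\infty$, uniformly in $n\ge1$,
\begin{equation}\label{eq:3d}
k_nL=n\pi-\frac{\gamma_n+o(1)}{\ln(L/n)},\qquad
\gamma_n:=\frac\pi4-(-1)^n\int_0^\infty\frac{u^2e^{-n\pi u}}{(1+u^2)^2}\,du .
\end{equation}
Moreover $\theta_a(k)\sim\pi/(8\ln(1/k))$ as $k\to0$. If the rod is of class $C^{1,\alpha}$, then as $L/n\to\infty$ the $n$-th Neumann--Poincar\'e eigenfunction satisfies
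\begin{equation}\label{eq:tip}
\int_{\p D_L\cap\{x\le0\}}|\varphi_n|^2(-\nu_\parallel)\,d\sigma=\frac{2+o(1)}{L}\,\|\varphi_n\|_*^2 .
\end{equation}
\end{thm}

\begin{rem}
For a convex cap, $(-\nu_\parallel)\,d\sigma$ is a positive measure of mass $|\Sigma|$. If the charge per unit length of the standing wave is normalized to have amplitude one, the right side of \eqref{eq:tip} is asymptotic to $\frac1{2\pi}\ln(L/n)$. So the root mean square of the charge density on the cap exceeds the mean density on the shaft by a factor of order $\sqrt{\ln(L/n)}$.
\end{rem}

\subsection{Background and discussion}\label{sec:back}

A nanorod is tuned through its length, and the standard design rule treats it as a Fabry--P\'erot cavity for guided plasmons \cite{Nov,Has,BHH}. In that literature the rule is a model, supported by simulation and experiment. For graphene ribbons, Nikitin, Low and Mart\'in-Moreno \cite{NLM} found a reflection phase close to $-3\pi/4$. This agrees with our planar limit $-e^{\ii\pi/4}$.

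Deng, Liu and Zheng \cite{DLZ22,DLZ21} derived asymptotics of the scattered field and criteria for its blowup. Their resonance conditions are expressed through the Neumann--Poincar\'e eigenvalues of the rod, which leaves the problem of locating these eigenvalues. Helsing, Kang and Lim \cite{HKL} observed numerically that a rectangle acquires more and more eigenvalues as it lengthens. Ando, Kang and Miyanishi \cite{AKM} proved that the union of the spectra of a lengthening sequence of planar rods is dense in $[-\frac12,\frac12]$, and with Lee \cite{AKLM} they obtained density theorems in 3D. Goffeng, Helsing and Sundqvist \cite{GHS} gave lower bounds for the number of negative eigenvalues of flat bodies. Individual longitudinal modes were studied with formal matched asymptotics by Ruiz and Schnitzer \cite{RS}. Peng and Schnitzer \cite{PS} recently predicted a square-root-logarithmic enhancement at truncated ends, and \eqref{eq:tip} proves an integrated form of this prediction. To our knowledge, no quantization rule for a rod with ends has been proved before. Our results concern the quasi-static problem and do not include retardation.

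Rules of a similar form are known for other operators, and they guided this work. For the Laplacian in long waveguides they are due to Grieser \cite{Gri} and to Molchanov and Vainberg \cite{MV}, and for scalar Toeplitz matrices see \cite{BBGM}. The phase $\pi/8$ for the half-Laplacian is due to Kulczycki, Kwa\'snicki, Ma\l ecki and St\'os \cite{KKMS}, and we use their results. Letting $L\to\infty$ in \eqref{eq:quant} with $d=2$ recovers the remainder $\Ocal(n^{-2})$ for that operator, for which see Zhang \cite{Zh}.

Our problem differs from these in two respects. The symbol is operator valued and singular at $\xi=0$, so the ends interact through algebraic tails. Also, the guided band emerges from an eigenvalue of infinite multiplicity at $s=0$, where width, wavelength and length are three separate scales. We split off the poles of the inverse symbol and prove one estimate for the remainder, in a norm adapted to the wavelength, that is uniform down to $s=0$. The reflection matrices are then obtained from the completeness of the eigenfields of finite rods.

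Section 2 contains the estimates for the symbol. Section 3 describes the eigenfields, and Section 4 proves the three theorems.

\section{Auxiliary results}

We write $\lesssim$ and $\approx$ for inequalities up to constants, and $\la t\ra=1+|t|$. Inner products are linear in the first entry.

\subsection{Asymptotic expansions of the symbol}

Let $p=(\xi,\eta)$. Let $v\mapsto\hat v$ be the Fourier transform in $y$, normalized as an isometry from $\hh$ into $L^2(d\eta)$. Then $|\hat v(\eta)|\lesssim|v|$ and
\[
a(\xi)=T(\xi)^*T(\xi),\qquad T(\xi)v=p\cdot\hat v/|p| .
\]
Put $h(\xi)=|\xi|$ if $d=2$ and $h(\xi)=\xi^2\ln(2+1/|\xi|)$ if $d=3$. Note that
\begin{equation}\label{eq:h}
\int\min\Big(1,\frac{\xi^2}{|\eta|^2}\Big)|\hat v|^2d\eta\lesssim h(\xi)|v|^2,\qquad h(\kappa t)\lesssim(|t|+t^2)h(\kappa)\quad(0<\kappa\le1).
\end{equation}

\begin{lem}\label{lem:symb}
The symbol $a$ is Lipschitz on $\RR$, and
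\begin{align}
\|T(\xi)-T(\xi')\|^2&\lesssim h(\xi-\xi'),\label{eq:T}\\
|\xi|^j|\la a^{(j)}(\xi)v,v\ra|&\lesssim_j|T(\xi)v|^2+h(\xi)^{1/2}|T(\xi)v||v|+(j-1)h(\xi)|v|^2\quad(j\ge1),\label{eq:der}\\
\|a''(\xi)\|&\lesssim\big(\ln(2/|\xi|)\big)^{d-2}\quad(0<|\xi|\le1).\label{eq:a2}
\end{align}
\end{lem}
\begin{proof}
The unit vectors $p/|p|$ at $\xi$ and $\xi'$ differ by at most $2\min(1,|\xi-\xi'|/|\eta|)$, so \eqref{eq:h} gives \eqref{eq:T}. For \eqref{eq:der}, differentiate $\int|p\cdot\hat v|^2|p|^{-2}d\eta$, and use $|\p_\xi^j|p|^{-2}|\lesssim|\xi|^{-j}|p|^{-2}$ and \eqref{eq:h}.

The symbol $pp^T/|p|^2$ of $\Gamma$ has $j$-th derivatives $\Ocal(|p|^{-j})$. This gives $\|a'(\xi)\|\lesssim1/|\xi|$, and \eqref{eq:a2} for $d=3$. For $d=2$, the multipliers $\xi^2/|p|^2$ and $\xi\eta/|p|^2$ have the kernels $\frac12|\xi|e^{-|\xi y|}$ and $\frac\ii2\xi\operatorname{sgn}(y)e^{-|\xi y|}$, and \eqref{eq:a2} follows. The Lipschitz bound near $0$ is obtained by integrating \eqref{eq:a2}.
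\end{proof}

Set $a_0(\xi):=\la a(\xi)\Be,\Be\ra=\int\xi^2|p|^{-2}|\hat\Be|^2d\eta$. It increases with $|\xi|$. The kernel of $(\xi^2-\Delta_y)^{-1}$ is $e^{-|\xi y|}/(2|\xi|)$ or $K_0(|\xi||y|)/(2\pi)$. Hence, as $\xi\to0$,
\begin{equation}\label{eq:a0}
a_0=C_dh+\Ocal(\xi^2),\qquad a_0'=C_dh'+\Ocal(\xi),\qquad C_2=1,\quad C_3=|\Sigma|/(2\pi).
\end{equation}

\begin{lem}\label{lem:band}
There are $\sigma_0,\xi_0>0$ such that $\sigma(a(\xi))\cap(0,\sigma_0)$ is empty for $\xi=0$ and for $|\xi|\ge\xi_0$, and otherwise consists of at most one simple eigenvalue $\mu(\xi)$. The function $\mu$ is even and increases with $|\xi|$. For small $\xi\neq0$ it is present, with a unit eigenvector $v$, and
\[
\mu=a_0+\Ocal(\xi^2),\qquad\mu'=a_0'+\Ocal(\xi),\qquad v=(\phi,-\ii\xi^{-1}\nabla\phi)=\Be+\Ocal(\xi),
\]
where $\phi\in H^1(\Sigma)$ is real.
\end{lem}
\begin{proof}
The range of $a(\xi)$ lies in the closed space $G_\xi=\{(\ii\xi u,\nabla u):u\in H^1(\Sigma)\}$. Let $v=(\ii\xi u,\nabla u)$. Pair $v$ with $(\ii\xi\tilde u,\nabla\tilde u)$, where $\tilde u$ is the Stein extension of $u$. This gives
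\[
|v|^2\lesssim|T(\xi)v|\,(\|\nabla u\|+\la\xi\ra\|u\|).
\]
So $a(\xi)\gtrsim1$ on $G_\xi$ for $\xi$ away from $0$. By the Poincar\'e inequality the same holds, uniformly for all $\xi$, on the subspace where $u$ has mean zero. This subspace is $G_0$ if $\xi=0$, and $G_\xi\ominus\CC\Be$ otherwise. Also $|a(\xi)\Be|\lesssim|\xi|$, because $a(0)\Be=0$.

For small $\xi\ne0$, the min--max principle now gives exactly one small eigenvalue on $G_\xi$. Projecting the eigenvalue equation onto $\Be^\perp$ and onto $\Be$ gives $v=\Be+\Ocal(\xi)$ and $\mu=a_0+\Ocal(\xi^2)$. Then $\mu'=\la a'v,v\ra=a_0'+\Ocal(\xi)$, which is positive for small $\xi>0$. We now fix $\xi_0$ and then $\sigma_0$ small. Finally, $\bar v^\sharp$ is also an eigenvector, so $\bar v^\sharp=v$ if we require $\la v,\Be\ra>0$.
\end{proof}

In particular, every small $s>0$ satisfies (R1) and (R2), with $m=1$ and $s=\mu(k)$. As $k\to0$,
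\begin{equation}\label{eq:scal}
s\approx h(k),\qquad \frac{k^2}s\to0,\qquad\frac{\mu(kt)}s,\ \frac{a_0(kt)}s\to|t|^{d-1},\qquad\frac{k\mu'(k)}s\to d-1 .
\end{equation}

\subsection{Locality and guided modes}

\begin{lem}\label{lem:local}
Let $s\notin E$, and let $D$ be one of $\Ccal$, $D^a$, $D^b$, $D_L$. Suppose that a sequence $Z$ tends weakly to $0$ in $L^2(D)^d$, and that $(A_D-s)Z\to0$ in $L^2$ on bounded sets. Then $Z\to0$ in $L^2$ on bounded sets.
\end{lem}
\begin{proof}
For $g\in C_c^\infty(\RR^d)$ the commutator $[\Gamma,g]$ is compact. By a partition of unity, we may assume that near $\operatorname{supp}g$ the set $D$ coincides with a congruent copy $D'$ of $D_1$. Then $(A_{D'}-s)gZ=g(A_D-s)Z+\one_{D'}[\Gamma,g]Z\to0$. Weyl's criterion gives $gZ\to0$.
\end{proof}

\begin{lem}\label{lem:modes}
For $s\notin E$, the operator $a(\xi)-s$ is Fredholm for all $\xi$. Its inverse is uniformly bounded for large $|\xi|$, locally uniformly in $s$. Conditions {\rm(R1)} and {\rm(R2)} together define an open set, on which $m$ is finite and locally constant and $\xi_j,v_j,\beta_j$ can locally be chosen analytic in $s$. The non-regular values in $(0,1)\setminus E$ are countable.
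\end{lem}
\begin{proof}
Suppose that $|v|=1$ and $(a(\xi)-s)v\to0$ along a sequence for which either $|\xi|\to\infty$, or $\xi$ is fixed and $v\rightharpoonup0$. Then $(a(\xi+\tau)-s)v\to0$ for each $\tau$. In the first case this follows from $\|a'(\xi)\|\lesssim1/|\xi|$. In the second, $a(\xi+\tau)-a(\xi)$ is compact, being the compression to $\Sigma$ of a multiplier that vanishes as $|\eta|\to\infty$. Now $Z=g(x)e^{\ii\xi x}v$ with $0\neq g\in C_c^\infty(\RR)$ contradicts Lemma \ref{lem:local}. This proves the first two claims.

By Rellich's theorem \cite[Ch.~VII]{Kato}, near each $(\xi,s)$ with $\xi\ne0$ and $s\notin E$ the spectrum consists of finitely many analytic branches with analytic orthonormal eigenvectors. Condition (R2) says that their slopes do not vanish at the level $s$. This gives the third claim. Countably many branches suffice, and each has countably many critical values. The values excluded by (R1) and (R3) are eigenvalues of three self-adjoint operators on separable spaces, so they are countable too.
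\end{proof}

\subsection{Rescaling and kernel estimates}

Uniform statements will be proved along sequences, whose index we suppress. A sequence $s\to s_\infty$ is \emph{admissible} if it is of one of two types.
\begin{itemize}
\item Type I: $s_\infty$ is regular. We put $\kappa=1$ and choose the modes as in Lemma \ref{lem:modes}.
\item Type II: $s_\infty=0$. We put $\kappa=k=k(s)$ and choose $v_1$ as in Lemma \ref{lem:band}.
\end{itemize}
We discard finitely many terms whenever convenient, and constants are uniform along the sequence. In both cases $s\approx h(\kappa)$.

From now on we use the variable $X=\kappa x$, and set $\Lambda=\kappa L$ and $\DD=-\ii\p_X$. Unlabelled norms and inner products of fields are those of $L^2(\RR,dX;\hh)$. Define
\[
b(t)=\frac{a(\kappa t)}s-1,\qquad w(t)=\frac{a(\kappa t)}s+1,\qquad B=b(\DD),\qquad\|J\|_\pm=\|w(\DD)^{\pm1/2}J\| .
\]
Put $t_j=\xi_j/\kappa$, and rescale $\beta_j$ to be $\la b'(t_j)v_j,v_j\ra$. Then $|\beta_j|\approx1$ and $|t_j|\approx1$. This multiplies \eqref{eq:wave} by a positive constant and does not affect $R_a$, $R_b$.

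Let $\psi$ be the Fourier transform of an even function in $C_c^\infty(-1,1)$ with integral one. We remove the poles of $b^{-1}$ and the zeros of $bv_j$ by setting
\[
r(t):=b(t)^{-1}-\sum_j\frac{\psi(t-t_j)}{\beta_j(t-t_j)}\la\cdot,v_j\ra v_j,\qquad q_j(t):=\frac{b(t)v_j}{t-t_j}.
\]
Fix a smooth partition of unity $\chi_i=\chi(\cdot-i)$, $i\in\mathbb Z$, with $\operatorname{supp}\chi\subset(-1,1)$, and write $|J|_i^\pm=\|\chi_iJ\|_\pm$.

\begin{lem}\label{lem:kernel}
Along an admissible sequence, multiplication by a fixed $g\in C_c^\infty(\RR)$ is bounded for $\|\cdot\|_\pm$, and $\sum_i(|J|_i^\pm)^2\approx\|J\|_\pm^2$. Moreover,
\[
|BJ|^-_i\lesssim\sum_l\frac{|J|_l^+}{\la i-l\ra^{2}},\qquad
|r(\DD)F|^+_i\lesssim\sum_l\frac{|F|_l^-}{\la i-l\ra^{2}},\qquad
|q_j(\DD)f|^-_i\lesssim\sum_l\frac{\|\chi_lf\|}{\la i-l\ra^{2}} .
\]
\end{lem}
\begin{proof}
\emph{Step 1: the norms.} Let $\Tcal(t)=s^{-1/2}T(\kappa t)$. By \eqref{eq:h} and \eqref{eq:T},
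\begin{equation}\label{eq:mod}
\|\Tcal(t+\tau)-\Tcal(t)\|\lesssim|\tau|^{1/2}+|\tau|,\qquad\text{so}\qquad w(t+\tau)\lesssim\la\tau\ra^2w(t).
\end{equation}
Hence multiplication by $e^{\ii\tau X}$ has norm $\lesssim\la\tau\ra$ for both norms, and multiplication by $g$ is bounded. By Poisson summation, so is multiplication by $\sum_le^{\ii l\theta}\chi_l$, uniformly in $\theta\in[0,2\pi]$. Averaging in $\theta$ gives $\sum_i(|J|_i^\pm)^2\lesssim\|J\|_\pm^2$. The reverse inequality follows by duality.

\emph{Step 2: the symbols.} We measure $b$, $r$, $q_j$ and their derivatives by the norms of $w^{-1/2}(\cdot)w^{-1/2}$, $w^{1/2}(\cdot)w^{1/2}$ and $w^{-1/2}(\cdot)$, respectively. We claim that each of these symbols is bounded, and that its distributional second derivative is a bounded function plus a measure on $[-1,1]$ of bounded mass.

The symbol $b$ has norm at most one. By \eqref{eq:h} and \eqref{eq:der}, each of its derivatives is bounded for $t$ away from $0$. By \eqref{eq:a2}, $\|b''(t)\|\lesssim\ln(2/|t|)$ for $0<|t|\le1$. So $b'$ is bounded, with at most a jump at $0$. This proves the claim for $b$. It follows for $q_j$, since $b(t_j)v_j=0$ and $|w(t)^{1/2}v_j|\lesssim\la t\ra$.

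Away from the points $t_j$, the operator $w^{1/2}b^{-1}w^{1/2}=(a+s)(a-s)^{-1}$ is bounded by Lemmas \ref{lem:band} and \ref{lem:modes} and \eqref{eq:scal}. Differentiating $b^{-1}$ gives the claim for $r$ there. Near $t_j$, for type I, the analytic eigenbranches show that the subtracted terms cancel the poles and leave a uniformly smooth remainder. For type II let $P=\la\cdot,v_j\ra v_j$, which commutes with $w(t_j)$. Put
\[
N(t)=b(t)(1-P)+(t-t_j)^{-1}b(t)P.
\]
This symbol is uniformly smooth in the norm used for $b$. The operator $N(t_j)$ is block triangular, with the uniformly invertible diagonal blocks $b(t_j)(1-P)$ and $\beta_jP$. So on a fixed neighbourhood of $t_j$ we have $b^{-1}=(1-P+(t-t_j)^{-1}P)N^{-1}$, with residue $P/\beta_j$. The claim follows.

\emph{Step 3: decay.} Let $\mathfrak m$ be one of the three symbols. If $J$ is supported in an interval of bounded length, then \eqref{eq:mod} shows that its Fourier transform in $X$ satisfies $\sup_t|w(t)^{\pm1/2}\hat J(t)|\lesssim\|J\|_\pm$. By Step 2, both $\mathfrak m(\DD)$ and $\mathfrak m''(\DD)$ are therefore bounded between cutoffs to any two such intervals. The kernel of $\mathfrak m''(\DD)$ is $-(X-X')^2$ times that of $\mathfrak m(\DD)$. Let $\tilde\chi_l=\chi_{l-1}+\chi_l+\chi_{l+1}$. For $|i-l|\ge4$ we can write
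\[
\frac{\chi_i(X)\tilde\chi_l(X')}{(X-X')^{2}}=\iint G(\tau,\tau')e^{\ii\tau X+\ii\tau'X'}d\tau\,d\tau',\qquad\iint|G|\la\tau\ra\la\tau'\ra\lesssim|i-l|^{-2}.
\]
By Step 1, $\chi_i\mathfrak m(\DD)\tilde\chi_l$ has norm $\lesssim\la i-l\ra^{-2}$. This gives the three estimates.
\end{proof}

By Fourier transformation,
\begin{equation}\label{eq:q}
B\big(fe^{\ii t_jX}v_j\big)=-\ii\,q_j(\DD)\big(f'e^{\ii t_jX}\big)
\end{equation}
for $f\in C_c^\infty(\RR)$. By truncation and Lemma \ref{lem:kernel}, this remains true whenever $f'\in C_c^\infty(\RR)$. In particular $B\Psi_c=0$.

\subsection{The half-Laplacian}

The Dirichlet realization of $|\DD|$ on an interval or half-line is defined by the form $\||\DD|^{1/2}f\|^2$ on the functions $f\in H^{1/2}(\RR)$ that vanish outside it. Test functions are dense in this form domain. We use three facts from \cite{KKMS}.
\begin{enumerate}
\item[(H1)] On $(0,\infty)$ there are no $L^2$ eigenfunctions.
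\item[(H2)] There is a continuous function that vanishes for $X\le0$, solves $|\DD|f=f$ for $X>0$, and equals $\sin(X+\frac\pi8)-\int_0^\infty e^{-uX}\varrho(u)\,du$ there, with $0\le\varrho(u)\lesssim\min(u,u^{-3/2})$.
\item[(H3)] The eigenvalues $z_n$ on $(0,1)$ are simple, and $|z_n-n\pi+\frac\pi4|\le2/n$.
\end{enumerate}
The function in (H2) has derivative $\Ocal(X^{-1/2})$ at $0$. It therefore differs from a smoothly cut off $\sin(X+\frac\pi8)$ by an element of $H^{1/2}(\RR)$. For $d=3$ we put $z_n=n\pi$. In both dimensions, the numbers $z_n^{d-1}$ are then the Dirichlet eigenvalues of $|\DD|^{d-1}$ on $(0,1)$.

\section{Quantitative analysis of the resonant field}

In this section a \emph{solution} $J$ is either an eigenfield of $A_{D_L}$ with eigenvalue $s$ and $\Lambda\ge10$, or a half-rod solution on $D^a$, in which case $L=\Lambda=\infty$. The residual $F:=BJ$ vanishes on the rod. So $F=F^a+F^b$, with supports in $X\le0$ and $X\ge\Lambda$ respectively.

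Let $\zeta$ be a cutoff that equals $1$ on $[2,\Lambda-2]$ and $0$ outside $[1,\Lambda-1]$, with a fixed profile at each end. Put $\delta_i=1+\min(|i|,|i-\Lambda|)$, and define the flux form
\[
[c,c']:=\la c_+,c'_+\ra-\la c_-,c_-'\ra .
\]

\begin{lem}\label{lem:rep}
Every solution has an amplitude $c$ such that $J=\Psi_c+r(\DD)F$ on $(1,\Lambda-1)$. For $L=\infty$ it is the amplitude of the introduction. With $Z:=J-\zeta\Psi_c$ we have
\begin{align}
|F|_i^-&\lesssim\sum_l(\delta_i+\delta_l)^{-2}|Z|_l^++|c|\delta_i^{-2},\label{eq:F}\\
|Z|_l^+&\lesssim\sum_i(\delta_i+\delta_l)^{-2}|F|_i^-\qquad(3\le l\le\Lambda-3),\label{eq:Z}\\
\la F^a,\Psi_{c'}\ra&=-\ii[c,c']\qquad\text{for all }c'.\label{eq:flux}
\end{align}
\end{lem}
\begin{proof}
The definition of $r$ gives
\[
J=r(\DD)F+\sum_j\alpha_jv_j,\qquad\alpha_j=\beta_j^{-1}\psi(\DD-t_j)q_j(\DD)^*J .
\]
For $L=\infty$ this follows by truncating $J$ and using Lemma \ref{lem:kernel}. Moreover
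\begin{equation}\label{eq:ode}
\p_X\big(e^{-\ii t_jX}\alpha_j\big)=\ii\beta_j^{-1}\psi(\DD)\big(e^{-\ii t_jX}\la F,v_j\ra_\hh\big),
\end{equation}
which vanishes on $(1,\Lambda-1)$. So $\alpha_j=c_j|\beta_j|^{-1/2}e^{\ii t_jX}$ there, for some $c$. If $L=\infty$, then $F\in L^2$ by \eqref{eq:q}. Hence $r(\DD)F\in L^2$, and the two amplitudes agree.

If $\chi_iF\ne0$ and $\chi_lZ\ne0$, then $\la i-l\ra\gtrsim\delta_i+\delta_l$. Thus \eqref{eq:F} and \eqref{eq:Z} follow from $F=BZ+B(\zeta\Psi_c)$, \eqref{eq:q} and Lemma \ref{lem:kernel}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:F1}
|F|_i^-\lesssim\delta_i^{-3/2}(\|Z\|_++|c|),
\end{equation}
so $F$ is integrable. Since $\alpha_j\to0$ as $X\to-\infty$, integration of \eqref{eq:ode} gives $c_j|\beta_j|^{-1/2}=\ii\beta_j^{-1}\la F^a,e^{\ii t_jX}v_j\ra$. This is \eqref{eq:flux}.
\end{proof}

For finite $L$, the reflected field $J(\Lambda-X)^\sharp$ is an eigenfield of the rod with the two caps exchanged. Since $\psi$ is even, its amplitude $\check c$ is given by
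\begin{equation}\label{eq:check}
\check c_{-j}=e^{\ii t_j\Lambda}c_j .
\end{equation}
So every statement about the end $a$ has a counterpart at the end $b$.

We next describe the long-wave limit. For a field $Z$ put $I=\la Z,\Be\ra_\hh$ and $Z^\circ=Z-I\Be$. Along a sequence of type II, we call $Z$ \emph{tame} if $\|Z\|_+\lesssim1$ and $\|Z^\circ\|\lesssim s^{1/2}$.

\begin{lem}\label{lem:long}
Along a sequence of type II the following hold.
\begin{enumerate}
\item[(i)] If $Z$ is a square integrable gradient field on $D_L$ or $D^a$, extended by zero, then $\|Z^\circ\|\lesssim s^{1/2}\|Z\|_+$.
\item[(ii)] If $Z$ is tame, then $\int a_0(kt)|\hat I(t)|^2dt\lesssim s$. Along a subsequence, $Z\to I_\infty\Be$ weakly in $L^2$ and strongly in $L^2_{\rm loc}$. For $f\in C_c^\infty(\RR)$,
\[
s^{-1}\la AZ,f\Be\ra\to\la I_\infty,|\DD|^{d-1}f\ra,\qquad\big\||\DD|^{\frac{d-1}2}I_\infty\big\|^2\le\liminf s^{-1}\la AZ,Z\ra .
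\]
\item[(iii)] If in addition $I_\infty=0$, then $\|gZ\|_+^2=\la BZ,g^2Z\ra+o(1)$ for real $g\in C_c^\infty(\RR)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In the original variables let $Z=\nabla u$. Let $u_0(x)$ be the cross-sectional mean of $u$ for $0\le x\le L$, extended by constants to the caps, and let $u_1=u-u_0$. Then $\nabla u_1\perp\nabla u_0$. The Poincar\'e inequalities on $\Sigma$ and on the end pieces give $\|u_1\|\lesssim\|\nabla u_1\|$. Hence $u_1$ has an extension $\tilde u_1\in H^1(\RR^d)$ with $\|\nabla\tilde u_1\|\lesssim\|\nabla u_1\|$, uniformly in $L$. Therefore
\[
\|\nabla u_1\|^2=\la\Gamma Z,\nabla\tilde u_1\ra\lesssim\la AZ,Z\ra^{1/2}\|\nabla u_1\|.
\]
Since $\|Z^\circ\|\le\|\nabla u_1\|$, the claim follows.

(ii) The first bound follows from $I\Be=Z-Z^\circ$ and $0\le A\le1$. By the monotonicity of $a_0$ and \eqref{eq:scal}, it gives $\limsup\int_{|t|>R}|\hat I|^2\lesssim R^{1-d}$, and hence local compactness. Since $|a(\xi)\Be|\lesssim|\xi|$, we have $s^{-1}|\la Z^\circ,A(f\Be)\ra|\lesssim ks^{-1/2}\to0$. The term containing $I\Be$ converges by \eqref{eq:scal} and dominated convergence. For the last inequality, pass to the limit in $\la AZ,Z\ra\ge2\Re\la AZ,f\Be\ra-\la A(f\Be),f\Be\ra$, divided by $s$, and maximize over $f$.

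(iii) Write $\Tcal=\Tcal(\DD)$, so that $B=\Tcal^*\Tcal-1$. Let $g_R=g_1(\cdot/R)$, where $g_1\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. By \eqref{eq:mod}, $\|[\Tcal,g]\|\lesssim1$ and $\|[\Tcal,g_R]\|\lesssim R^{-1/2}$ on $L^2$. For large $R$,
\[
[\Tcal,g]Z=[\Tcal,g]g_RZ+g[\Tcal,g_R]Z .
\]
So $[\Tcal,g]Z\to0$, and likewise $[\Tcal,g^2]Z\to0$. Both sides in (iii) are therefore $\|g\Tcal Z\|^2+o(1)$.
\end{proof}

Part (ii) has a local version. Suppose that $\sup_i|J|_i^+\lesssim1$, that $gJ$ is tame for each $g\in C_c^\infty(\RR)$, and that $J\to I_\infty\Be$ in $L^2_{\rm loc}$. Then
\begin{equation}\label{eq:loclim}
\la BJ,f\Be\ra\to\la I_\infty,(|\DD|^{d-1}-1)f\ra\qquad(f\in C_c^\infty(\RR)).
\end{equation}
Indeed, by Lemma \ref{lem:kernel}, replacing $J$ by $g_RJ$ changes the left side by $\Ocal(1/R)$.

The next proposition is the central estimate. It says that a solution is a guided wave plus two boundary layers, each about one wavelength long.

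\begin{prop}\label{prop:main}
For solutions along an admissible sequence with $\Lambda\to\infty$ or $\Lambda=\infty$,
\begin{equation}\label{eq:decay}
|Z|_i^++|F|_i^-\lesssim|c|\,\delta_i^{-2}.
\end{equation}
For type II we also have $\|Z^\circ\|\lesssim s^{1/2}|c|$.
\end{prop}
\begin{proof}
For type II, Lemma \ref{lem:band} shows that $\Psi_c$ is the gradient, in the original variables, of $k^{-1}f(X)\phi(y)$. Here $f$ is a combination of $e^{\pm\ii X}$ with coefficients $\Ocal(|c|)$. Also $J=s^{-1}AJ$ is a gradient on the rod. Hence $Z-\zeta'f\phi\Be$ is a gradient. We have $\|\zeta'f\phi\Be\|_+\lesssim|c|$ by \eqref{eq:mod}, because $a(0)(\phi\Be)=0$. Since $\phi=1+\Ocal(k)$, Lemma \ref{lem:long}(i) gives
\begin{equation}\label{eq:tame}
\|Z^\circ\|\lesssim s^{1/2}(\|Z\|_++|c|).
\end{equation}

We now show that $\|Z\|_+\lesssim|c|$ for both types. Otherwise, along a subsequence, we can normalize so that $\|Z\|_+=1$ and $c\to0$. By \eqref{eq:q},
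\begin{equation}\label{eq:res}
|\la BZ,V\ra|\lesssim|c|\|V\|_+\quad\text{for all $V$ that vanish outside the rod.}
\end{equation}
We claim that $\|gZ\|_+\to0$ for every $g\in C_c^\infty(\RR)$.

For type I, any weak limit of $Z$ lies in $\ker(A_{D^a}-s_\infty)$, which is trivial by (R3). The claim follows from Lemma \ref{lem:local}.

For type II, $Z$ is tame by \eqref{eq:tame}. By Lemma \ref{lem:long}(ii) and \eqref{eq:res}, any limit $I_\infty$ lies in $H^{(d-1)/2}(\RR)$, vanishes for $X<0$, and solves $|\DD|^{d-1}I_\infty=I_\infty$ for $X>0$. So $I_\infty=0$, by (H1) if $d=2$ and by solving the differential equation if $d=3$. The claim follows from Lemma \ref{lem:long}(iii) and \eqref{eq:res} with $V=g^2Z$.

The same holds at the end $b$. Therefore $\sum_{\delta_l\le R}|Z|_l^+\to0$ for every $R$. The part $\delta_l>R$ of the matrix $(\delta_i+\delta_l)^{-2}$ has Hilbert--Schmidt norm $\Ocal(1/R)$. So \eqref{eq:F} gives $\|F\|_-\to0$, and then \eqref{eq:Z} gives $\|Z\|_+\to0$. This is a contradiction.

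Now \eqref{eq:F1} yields $\sum_i|F|_i^-\lesssim|c|$. Then \eqref{eq:Z} gives $|Z|_l^+\lesssim|c|\delta_l^{-2}$, and \eqref{eq:F} gives the same bound for $F$.
\end{proof}

An $L^2$ eigenfield of a half-rod is a half-rod solution with $c=0$. By Proposition \ref{prop:main}, there is none for $s$ near $0$ or near a regular value. With Lemmas \ref{lem:band} and \ref{lem:modes}, this proves the first two sentences of Theorem \ref{thm:FP}.

For regular $s$, let $\Lcal_a(s)\subset\CC^{2m}$ be the space of amplitudes of half-rod solutions on $D^a$. Put $\Lcal_a(0):=\{c\in\CC^2:c_+=-e^{2\ii\theta_0}c_-\}$. Define $\Lcal_b$ likewise.

\begin{prop}\label{prop:flux}
\leavevmode
\begin{enumerate}
\item[(i)] The flux form vanishes on $\Lcal_a(s)\times\Lcal_a(s)$.
\item[(ii)] For eigenfields along an admissible sequence with $\Lambda\to\infty$, we have $|[c,c']|\lesssim\Lambda^{-2}|c||c'|$ for all $c'\in\Lcal_a(s)$.
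\item[(iii)] In the setting of Proposition \ref{prop:main}, if $c\to c_\infty$, then $c_\infty\in\Lcal_a(s_\infty)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J'$ be a half-rod solution with amplitude $c'$, and put $W=J'-\Psi_{c'}$. Then $BW=0$ on $D^a$. The field $W$ is square integrable for $X>0$ and has bounded local norms for $X<0$. Since $F^a$ vanishes on $D^a$, \eqref{eq:flux} gives $\la F^a,W\ra=\ii[c,c']$.

(i) Let $L=\infty$. We have $\la B(g_RJ),W\ra=\la g_RJ,BW\ra=0$. By \eqref{eq:q} and Lemma \ref{lem:kernel},
\[
|B((1-g_R)J)|_i^-\lesssim\sum_{l\ge R-1}\la i-l\ra^{-2}\epsilon_l,
\]
where $\epsilon_l=|Z|_l^++|c|\|\chi_lg_R'\|$ satisfies $\sum_{l\ge R-1}\epsilon_l^2\to0$ as $R\to\infty$. The left side thus tends to $0$ in $\ell^2(\mathbb Z)$ and in $\ell^1(\{i\le0\})$. Hence $\la F^a,W\ra=0$.

(ii) Here $\la F,W\ra=\la J,BW\ra=0$, so $|[c,c']|=|\la F^b,W\ra|$. By \eqref{eq:decay}, $\sum_i|F^b|_i^-\lesssim|c|$, and $|W|_i^+\lesssim|c'|\Lambda^{-2}$ for $i\ge\Lambda-2$.

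(iii) For type I, a weak limit of $Z$ gives a half-rod solution at $s_\infty$ with amplitude $c_\infty$. For type II, $Z$ is tame and $v_{\pm1}=\Be+\Ocal(k)$. So along a subsequence $J\to I_\infty\Be$ locally, where
\[
I_\infty-(d-1)^{-1/2}\zeta\,\big(c_{\infty,+}e^{\ii X}+c_{\infty,-}e^{-\ii X}\big)\in H^{(d-1)/2}(\RR)
\]
and $\zeta$ is the half-line cutoff. The function $I_\infty$ vanishes for $X<0$, and by \eqref{eq:loclim} it solves $|\DD|^{d-1}I_\infty=I_\infty$ for $X>0$.

If $d=3$, then $I_\infty$ is continuous, so it is a multiple of $\sin X$ for $X>0$. Thus $c_{\infty,+}=-c_{\infty,-}$.

If $d=2$, the proofs of Lemmas \ref{lem:kernel} and \ref{lem:rep} and of part (i) apply to the scalar symbols $b=|t|-1$ and $w=|t|+1$. Here the residuals are locally in $H^{-1/2}$, and they annihilate the form domain by density of test functions. So $c_\infty$ is flux-orthogonal to the amplitude of the solution (H2), which is a multiple of $(e^{\ii\pi/8},-e^{-\ii\pi/8})$. This means $c_{\infty,+}=-e^{\ii\pi/4}c_{\infty,-}$.
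\end{proof}

\section{Resonance analysis of the nanorod}

\subsection{The Fabry--P\'erot law}

We have not yet shown that nonzero half-rod solutions exist. The next proposition proves this and identifies the spectrum at the same time.

\begin{prop}\label{prop:limit}
Consider an admissible sequence with $\Lambda\to\infty$ and $e^{\ii t_j\Lambda}\to\omega_j$, and let $\beta_j^\infty=\lim\beta_j$. Then $\Lcal_a(s_\infty)$ and $\Lcal_b(s_\infty)$ are the graphs $c_+=R_ac_-$ and $c_+=R_bc_-$ of unitary matrices. The eigenvalues of $H:=\Lambda(s^{-1}A_{D_L}-1)$ converge locally, with multiplicities, to the real zeros of
\[
\det(1-R_a\Theta R_b\Theta),\qquad\Theta(\tau)=\operatorname{diag}\big(\omega_je^{\ii\tau/\beta_j^\infty}\big)_{j=1}^m .
\]
\end{prop}
\begin{proof}
Let $\mathcal H=\bigoplus_jL^2((0,1),dz/|\beta_j^\infty|)$. Define $H_\infty f=(-\ii\beta_j^\infty f_j')_j$ on the $H^1$ functions that satisfy
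\[
f(0)\in\Lcal_a(s_\infty),\qquad\check f\in\Lcal_b(s_\infty),\quad\text{where }\check f_{-j}=\omega_jf_j(1).
\]
This operator is closed. It is symmetric by Proposition \ref{prop:flux}(i), or by definition if $s_\infty=0$. Put
\[
\Jcal f=\Lambda^{-1/2}\one_{0<X<\Lambda}\sum_jf_j(X/\Lambda)|\beta_j|^{-1/2}e^{\ii t_jX}v_j .
\]
The maps $\Jcal$ are uniformly bounded. Two different modes have either different limiting frequencies or orthogonal limiting profiles. So $\la\Jcal f,\Jcal\tilde f\ra\to\la f,\tilde f\ra_{\mathcal H}$, by the Riemann--Lebesgue lemma.

\emph{Limits of eigenfields.} Let $HJ=\tau J$ with $\|J\|=1$ and $\tau\to\tau_\infty$. The eigenvalues $s'=s(1+\tau/\Lambda)$ form an admissible sequence with the same limit, and $(\xi_j(s')-\xi_j(s))L\to\tau_\infty/\beta_j^\infty$. By Proposition \ref{prop:main}, $|c|\approx\Lambda^{-1/2}$. Along a subsequence, $\Lambda^{1/2}c\to c_\infty$ and
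\[
\|J-\Jcal f\|\to0,\qquad f_j(z)=c_{\infty,j}\,e^{\ii\tau_\infty z/\beta_j^\infty}.
\]
By Proposition \ref{prop:flux}(iii) and \eqref{eq:check}, $f$ is an eigenvector of $H_\infty$ with eigenvalue $\tau_\infty$. Orthonormal eigenfields have orthonormal limits. For $|\tau_\infty|\le R$ these limits lie in a compact subset of $\mathcal H$, so $H$ has a bounded number of eigenvalues in $[-R,R]$. After a diagonal extraction, the eigenvalues of $H$ converge locally to a locally finite family $(\tau_l)$, with orthonormal eigenvectors $f^{(l)}$ of $H_\infty$.

\emph{Completeness.} Let $f\in C_c^\infty(0,1)^{2m}$. By \eqref{eq:q}, $\|B\Jcal f\|_-\lesssim\Lambda^{-1}$. Put $B_L=H/\Lambda$. Since $\|V\|_+^2=\la(B_L+2)V,V\ra$ on $L^2(D_L)^d$, we get
\[
\|(B_L+2)^{-1/2}B_L\Jcal f\|\lesssim\Lambda^{-1}.
\]
By the spectral theorem, the part of $\Jcal f$ with $|H|>R$ has norm $\Ocal(1/R)$ for $R\le\Lambda$. In the limit, $\sum_l|\la f,f^{(l)}\ra|^2=\|f\|^2$. So the $f^{(l)}$ form an orthonormal basis.

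It follows that $H_\infty$ is self-adjoint with spectrum $(\tau_l)$, independently of the subsequence. In particular it has no proper symmetric extension. So $\Lcal_a$ and $\Lcal_b$ are maximal subspaces on which the flux form vanishes. That form has signature $(m,m)$, so both are graphs of unitary matrices.

Solving $H_\infty f=\tau f$ identifies the eigenspace with $\ker(1-M(\tau))$, where $M=R_a\Theta R_b\Theta$. Finally, $-\ii M^{-1}M'$ is positive definite, so the analytic eigenphases of $M$ have positive derivatives. The dimension of the kernel therefore equals the order of the zero of the determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FP}]
The assertions on the regular set were proved after Proposition \ref{prop:main}. Uniqueness of half-rod solutions is (R3). Proposition \ref{prop:limit} with constant $s$ gives the unitary matrices. By Proposition \ref{prop:flux}(iii) they are continuous in $s$ in the local bases of Lemma \ref{lem:modes}, and they tend to $-e^{2\ii\theta_0}$ as $s\to0$. A change of bases only conjugates $M_L$.

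It suffices to check (i) and (ii) along sequences of type I for which $e^{\ii\xi_jL}$ converges. Part (ii) follows from Proposition \ref{prop:limit} and Hurwitz's theorem, since the rescaling leaves $\tau/\beta_j$ unchanged. For (i), a nonzero eigenfield has $c\ne0$ by \eqref{eq:decay}. Proposition \ref{prop:flux}(ii), applied at both ends, gives
\begin{equation}\label{eq:ends}
|c_+-R_ac_-|+|\check c_+-R_b\check c_-|\lesssim\Lambda^{-2}|c| .
\end{equation}
By \eqref{eq:check}, $|(1-M_L(s,0))c_+|\lesssim\Lambda^{-2}|c_+|$. Since $M_L$ is unitary, (i) follows.
\end{proof}

Note that \eqref{eq:ends} and its consequence hold for both types of sequence.

\subsection{The quantization rule}

\begin{lem}\label{lem:fixed}
Fix $n$ and let $L\to\infty$. Then $k_nL\to z_n$. In the variable $x/L$, normalized eigenfields converge in $L^2$, along subsequences, to $f\Be$, where $f$ is an $n$-th Dirichlet eigenfunction of $|\DD|^{d-1}$ on $(0,1)$.
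\end{lem}
\begin{proof}
Use the type II sequence $s=\mu(1/L)$, for which $\Lambda=1$. The orthogonal complement of $\ker A_{D_L}$ is the space of gradient fields on $D_L$. Consider the min--max values of $s^{-1}A_{D_L}$ on it. The trial fields $f\Be$ with $f\in C_c^\infty(0,1)$ show that the $n$-th value has upper limit at most $z_n^{d-1}$. In particular it equals $s_n/s$ for large $L$.

By Lemma \ref{lem:long}(i), the first $n$ orthonormal eigenfields are tame. By Lemma \ref{lem:long}(ii), they converge along a subsequence to orthonormal functions in $H^{(d-1)/2}(\RR)$ supported in $[0,1]$. Lower semicontinuity on their span gives $\liminf s_n/s\ge z_n^{d-1}$. The limits solve the limiting equation, and \eqref{eq:scal} gives $k_nL\to z_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
The continuity of the phases was shown above. Put $\Phi_n=k_nL+\theta_a(k_n)+\theta_b(k_n)$. We claim that there are $C$ and $\Lambda_0$ such that, whenever $s_n\le\bar s$ and $k_nL\ge\Lambda_0$,
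\begin{equation}\label{eq:step}
s_n\text{ is simple},\qquad\operatorname{dist}(\Phi_n,\pi\mathbb Z)\le C(k_nL)^{-2}\le\tfrac12,\qquad|\Phi_{n+1}-\Phi_n-\pi|\le\tfrac12 .
\end{equation}
Indeed, any sequence of eigenvalues $s=s_n\le\bar s$ with $k_nL\to\infty$ has an admissible subsequence with $\Lambda\approx k_nL$ to which Proposition \ref{prop:limit} applies. The middle estimate follows from \eqref{eq:ends}, because $M_L(s_n,0)=e^{2\ii\Phi_n}$. The limiting spectrum contains $0$, so it is $\pi\beta_1^\infty\mathbb Z$, with all points simple. Hence $s_n$ is eventually simple and $(k_{n+1}-k_n)L\to\pi$. With the continuity of the phases, this proves the claim.

Let $N_n$ be the integer nearest to $\Phi_n/\pi$. By \eqref{eq:step}, $N_{n+1}=N_n+1$ as long as $k_nL\ge\Lambda_0$ and $s_{n+1}\le\bar s$. Fix $n_0\ge4$ with $z_{n_0}>\Lambda_0$. By Lemma \ref{lem:fixed} and (H3), for large $L$ we have $k_{n_0}L>\Lambda_0$ and $N_{n_0}=n_0$. Also the first $n_0$ eigenvalues are simple, and $\Phi_1,\dots,\Phi_{n_0}$ are bounded. So $N_n=n$ for all $n\ge n_0$ with $s_n\le\bar s$. This gives $k_nL\approx n$ and \eqref{eq:quant}.

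By Theorem \ref{thm:FP}(ii) there is an eigenvalue in $[\bar s-\Ocal(1/L),\bar s]$, which gives the count. The estimate for $J_n$ is trivial for bounded $n$. For large $n$ it follows from \eqref{eq:decay}, \eqref{eq:ends} and $\|J\|\approx\Lambda^{1/2}|c|$.
\end{proof}

\begin{rem}\label{rem:beyond}
Let $S\subset(0,s_{\rm ess})$ be any nondegenerate compact interval of regular values with $m=1$, and choose continuous phases on it. For large $L$, \eqref{eq:step} shows that $n-N_n$ is the same for all $s_n\in S$. Each $s_n$ is continuous in $L$. Indeed, it is a min--max value of $\int_{D_L}|\nabla u|^2$ divided by the least Dirichlet energy of an extension of $u$, and nearby rods are related by bi-Lipschitz maps of $\RR^d$ with constants close to one. Hence $n-N_n$ does not depend on $L$ either. After adding a fixed multiple of $\pi$ to $\theta_a$, the rule \eqref{eq:quant} holds on $S$.
\end{rem}

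\subsection{End effects in three dimensions}

Let $d=3$ and $L/n\to\infty$. Passing to a subsequence, we assume that $n$ is constant or tends to infinity, and we write $n_\infty$ for its limit. By Theorem \ref{thm:quant} and Lemma \ref{lem:fixed}, $s=s_n$ is of type II and $\Lambda=n\pi+o(1)$. Put $\ell=\ln(1/k)=\ln(L/n)+\Ocal(1)$, so that $s\sim|\Sigma|k^2\ell/(2\pi)$.

Take the eigenfield $J$ real, with $\|J\|^2=\Lambda/2$. Then $\sup_i|J|_i^+\lesssim1$, each $gJ$ is tame, and $|F|_i^-\lesssim\delta_i^{-2}$. With a suitable choice of sign,
\begin{equation}\label{eq:sin}
J\quad\text{and}\quad(-1)^{n+1}J(\Lambda-X)^\sharp\quad\text{tend to}\quad\one_{0<X<n_\infty\pi}\sin X\,\Be\quad\text{in }L^2_{\rm loc}.
\end{equation}
For $n\to\infty$ these facts follow from Proposition \ref{prop:main}, the proof of Proposition \ref{prop:flux}(iii), and \eqref{eq:check}. For constant $n$ they follow from Lemmas \ref{lem:kernel}, \ref{lem:long} and \ref{lem:fixed}, since $\|J\|_+^2=2\|J\|^2$.

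We also need to know that $J$ is small near the end:
\begin{equation}\label{eq:small}
\|J\|_{L^2(X<\epsilon)}\lesssim\epsilon^{3/4}\qquad(k\le\epsilon\le1).
\end{equation}
To see this, let $I=\la gJ,\Be\ra_\hh$, where $g=1$ on $[-1,1]$. Since $I=0$ for $X<-kx_0$, we have $\|I\|_{L^2(X<\epsilon)}\le\|I-I(\cdot-(1+x_0)\epsilon)\|$. By \eqref{eq:a0},
\[
\min(1,\epsilon^2t^2)\le\epsilon^{3/2}\min(|t|,1/k)^{3/2}\lesssim\epsilon^{3/2}\big(1+a_0(kt)/s\big).
\]
Plancherel's theorem and Lemma \ref{lem:long}(ii) give \eqref{eq:small} for $I$. Finally $\|(gJ)^\circ\|\lesssim s^{1/2}\lesssim\epsilon^{3/4}$.

\begin{proof}[Proof of \eqref{eq:3d} and of the asymptotics of $\theta_a$]
Let $\Psi^\theta=\Im(e^{\ii(X+\theta)}v_1)$ and $\vartheta=(n\pi-\Lambda)/2\to0$. The reflection $X\mapsto\Lambda-X$, combined with $\sharp$, multiplies $\Psi^\vartheta$ by $(-1)^{n+1}$. Moreover
\begin{equation}\label{eq:test}
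\la F^a,\Psi^\vartheta\ra+\la F^b,\Psi^\vartheta\ra=\la J,B\Psi^\vartheta\ra=0,\qquad\Psi^\vartheta=\cos\vartheta\,\Psi^0+\sin\vartheta\,\Psi^{\pi/2}.
\end{equation}
The local norms $|\Psi^{\pi/2}-\cos X\,\Be|_i^+$ are $\Ocal(ks^{-1/2})=o(1)$. Also, $-\p_X^2-1$ maps $\one_{X>0}\sin X$ to minus the Dirac mass at $0$. So \eqref{eq:loclim} and the decay of $F$ give
\begin{equation}\label{eq:cos}
\la F^a,\Psi^{\pi/2}\ra\to-1 .
\end{equation}

Next, $\la F^a,\Psi^0\ra=\la J,Y\ra$ with $Y=B(\one_{X<0}\Psi^0)$. In the original variables $\Psi^0=(\phi\sin kx,-k^{-1}\nabla\phi\cos kx)$, whose axial component vanishes at $x=0$. Hence
\[
\operatorname{div}(\one_{x<0}\one_\Sigma\Psi^0)=k\,\one_{x<0}\cos(kx)\,\rho(y),\qquad\rho=\one_\Sigma\phi-k^{-2}\operatorname{div}(\one_\Sigma\nabla\phi).
\]
By Lemma \ref{lem:band}, $\|\nabla\phi\|\lesssim k^2$. So $\rho$ is bounded in $H^{-1}(\RR^2)$, is supported in $\overline\Sigma$, and has total mass $|\Sigma|+o(1)$. Convolve this charge with the gradient of the Newtonian kernel. The resulting field has $L^2$ norm $\Ocal(k)$ on $(-x_0,1)\times\Sigma$. On $[1,\infty)\times\Sigma$ it equals
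\[
\frac{k(|\Sigma|+o(1))}{4\pi}\int_0^\infty\frac{\cos kx'}{(x+x')^2}\,dx'\;\Be+\Ocal(kx^{-2}).
\]
Dividing by $s$, we get $\|Y\|_{L^2(-kx_0<X<k)}\lesssim\ell^{-1}k^{-1/2}$ and, for $X\ge k$,
\[
\ell\,Y=(1+o(1))Q(X)\Be+\Ocal(kX^{-2}),\qquad Q(X)=\frac12\int_0^\infty\frac{u^2e^{-uX}}{1+u^2}\,du .
\]
Here $0<Q\le\min(X^{-1},X^{-3})$. By \eqref{eq:small} and a dyadic decomposition, the region $X<\epsilon$ contributes $\Ocal(\epsilon^{1/4})$ to $\ell\la J,Y\ra$. The region $X>R$ contributes $\Ocal(1/R)$. Thus \eqref{eq:sin} gives
\[
\ell\la F^a,\Psi^0\ra=\int_0^{n\pi}Q(X)\sin X\,dX+o(1)=\frac{\gamma_n}2+o(1).
\]
By \eqref{eq:sin}, the end $b$ contributes the same leading terms to \eqref{eq:test}. Together with \eqref{eq:cos}, this gives $2\vartheta=(\gamma_n+o(1))/\ell$, which is \eqref{eq:3d}.

Finally take $D^b=D^a$ and fix a small $k$. Let $L\to\infty$ and choose $n$ with $k_n\to k$. Then $n\pi-k_nL\to2\theta_a(k)$ by \eqref{eq:quant}, while $L/n\to\pi/k$ and $\gamma_n\to\pi/4$. Since \eqref{eq:3d} is uniform in $n$, we obtain $\theta_a(k)\ln(1/k)\to\pi/8$ as $k\to0$.
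\end{proof}

\begin{proof}[Proof of \eqref{eq:tip}]
We use the classical Rellich identity, which here expresses the conservation of Maxwell stress. Let $\nabla U=\Gamma J$ and $\varphi=J\cdot\nu$, and let $J_{\rm t}$ be the tangential part of $J$ on $\p D_L$. Gradients refer to the original variables. Since the boundary is $C^{1,\alpha}$ and $s\ne\frac12$, $\nabla U$ is continuous up to it from either side. Its tangential part is $sJ_{\rm t}$. Its normal part is $s\varphi$ inside and $(s-1)\varphi$ outside.

The field $(1-s^{-1}\one_{D_L})(2U_x\nabla U-|\nabla U|^2\Be)$ is divergence free off $\p D_L$, and $\nu_\parallel=0$ on the shaft. The divergence theorem on a half-space gives, for every $x\in(0,L)$,
\begin{multline}\label{eq:rellich}
\int_{\p D_L\cap\{x\le0\}}\big((1-s)\varphi^2-s|J_{\rm t}|^2\big)(-\nu_\parallel)\,d\sigma\\
=\int_{\RR^2}\big(|\nabla_yU|^2-U_x^2\big)\,dy+s\int_\Sigma\big(J_\parallel^2-|J_\perp|^2\big)\,dy .
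\end{multline}

\emph{The right side.} We average over $1<X<2$. By \eqref{eq:sin}, the last term becomes $s|\Sigma|(\int_1^2\sin^2X\,dX+o(1))$. Choose real $g,\tilde g\in C_c^\infty(0,3)$ with $g=1$ near $[1,2]$ and $\tilde g=1$ near $\operatorname{supp}g$. The field $V=\tilde g(J-\sin X\,\Be)$ is tame and tends to $0$ in $L^2$. Since $BJ=0$ on the rod,
\[
\la BV,g^2V\ra=-\la B((1-\tilde g)J),g^2V\ra-\la B(\tilde g\sin X\,\Be),g^2V\ra .
\]
The first term tends to $0$ because the off-diagonal kernel of $B$ is $\Ocal(\ell^{-1}|X-X'|^{-3})$. The second does so by Lemma \ref{lem:long}(ii). Hence $\|gV\|_+\to0$ by Lemma \ref{lem:long}(iii).

By the decay of the kernel of $\Gamma$, the field $\Gamma((1-g)J)$ has norm $\Ocal(k)=o(s^{1/2})$ in $L^2((1,2)\times\RR^2,dX\,dy)$. So in this space $\nabla U=\Gamma(f\Be)+o(s^{1/2})$, where $f=g\sin X$.

On $f\Be$ the operator $\Gamma$ acts by the multiplier $kt\,(kt,\eta)/(k^2t^2+|\eta|^2)$. This differs from $kt\,(0,\eta)/(k^2+|\eta|^2)$ by $\Ocal(k|t|\la\ln|t|\ra)$ in $L^2(d\eta)$. Therefore $\Gamma(f\Be)=(0,f'(X)G(y))+\Ocal(k)$, with a real field $G$ satisfying
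\[
\int_{\RR^2}|G|^2dy=|\Sigma|\,a_0(k)+\Ocal(k^2)\sim s|\Sigma| .
\]
The first term on the right of \eqref{eq:rellich} thus averages to $s|\Sigma|(\int_1^2\cos^2X\,dX+o(1))$. The whole right side is $s|\Sigma|(1+o(1))$.

\emph{The left side.} Take a fixed smooth, compactly supported vector field $\mathbf n$ with $\mathbf n\cdot\nu\gtrsim|\mathbf n|$ on $\p D^a$ and $|\mathbf n|\ge1$ on the cap. Rellich's identities with this field, inside and outside the rod, give
\begin{align*}
\int_{\p D_L}|\mathbf n||J_{\rm t}|^2&\lesssim\int_{\p D_L}|\mathbf n|\varphi^2+\int_{\operatorname{supp}\mathbf n}|J|^2\,dx\,dy,\\
\int_{\p D_L}|\mathbf n|\varphi^2&\lesssim s^2\int_{\p D_L}|\mathbf n||J_{\rm t}|^2+\int_{\operatorname{supp}\mathbf n}|\nabla U|^2\,dx\,dy .
\end{align*}
The first volume integral is $\Ocal(k^{1/2})$ by \eqref{eq:small}. The second is $\Ocal(s/k)$, because $\|g_1J\|_+\lesssim1$ and $\Gamma((1-g_1)J)=\Ocal(k^2)$ on $\operatorname{supp}\mathbf n$. Both tend to zero. Hence $\varphi$ and $J_{\rm t}$ tend to zero in $L^2$ on the cap, and \eqref{eq:rellich} reduces to
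\[
\int_{\p D_L\cap\{x\le0\}}\varphi^2(-\nu_\parallel)\,d\sigma=s|\Sigma|(1+o(1)).
\]
Our normalization gives $\|\varphi\|_*^2=s|\Sigma|L/2$. This proves \eqref{eq:tip} and completes the proof of Theorem \ref{thm:3d}.
\end{proof}

\end{document}
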